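\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\bbZ{\mathbb{Z}}
\def\I{{\rm i}}
\def\SL{\mathrm{SL}_2(\bbZ)}
\def\im{\mathrm{Im}\,}
\def\re{\mathrm{Re}\,}
\def\mult{\mathrm{mult}}
\def\hS{\widehat{\Sigma}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\state}[2]{\par\medskip\noindent\textbf{#1.} {\itshape #2}\par\medskip}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}[1]{\qquad\textbf{QED to #1}\par\medskip}

\title{The taming of the twisted sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gannon proved that the twining elliptic genera of K3 decompose into true characters of $M_{24}$. Gaberdiel, Persson, Ronellenfitsch and Volpato conjectured the same for every twisted sector, with projective characters of centralisers, and tested this to 500 levels. We prove their Generalised Mathieu Moonshine conjecture. Integrality is brought within the tested range by restricting to nilpotent subgroups before applying Sturm's Theorem. Positivity comes from an explicit asymptotic formula for the multiplicities, uniform over all sectors. We also prove that Mathieu Moonshine is unique: no other nontrivial action of $M_{24}$ on the massive states, with invariant vacuum, has modular twining genera, whatever the multipliers.
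\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

When the elliptic genus of a K3 surface is expanded in characters of the $N=4$ superconformal algebra, the massive multiplicities are $90,462,1540,\ldots$. Eguchi, Ooguri and Tachikawa \cite{EOT} recognised these as dimensions of representations of the Mathieu group $M_{24}$. A weak Jacobi form $\phi_g$ was then attached to each $g\in M_{24}$ \cite{Ch,GHV1,GHV2,EH}, and these forms define class functions $H_n$. The main theorem of Gannon \cite{Ga} says that $H_n$ is a true character for every $n\ge1$. Duncan, Griffin and Ono \cite{DGO} proved the analogue for the other 22 cases of Umbral Moonshine.

Those theorems concern untwisted sectors only. An orbifold theory also has a twisted sector for each $g$, carrying a projective action of the centraliser $C(g)$. Gaberdiel, Persson, Ronellenfitsch and Volpato \cite{GPRV} found the would-be traces on these sectors: a Jacobi form $\phi_{g,h}$ for each commuting pair in $M_{24}$, with phases governed by a 3-cocycle $\alpha$. Their $N=4$ multiplicities at level $r$ are functions $H_{g,r}$ on $C(g)$, with $H_{1,n}=H_n$. The \textit{Generalised Mathieu Moonshine conjecture} (condition (C) of \cite[\S2.1]{GPRV}; see also \cite[\S2.3]{PV}) asserts that these are projective characters, for the 2-cocycle $c_g$ derived from $\alpha$. It was verified in \cite{GPRV} for the first 500 levels of each sector. Our main result is that it holds at all levels.

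\state{Theorem A}{For every $g\in M_{24}$ and every $r>0$, the function $H_{g,r}$ is the character of a true $c_g$-projective representation of $C(g)$, on which $g$ acts as $e^{2\pi\I r}$. Thus the Generalised Mathieu Moonshine conjecture holds.}

Equivalently, each level is a module for the twisted Drinfeld double $D^\alpha(M_{24})$. Gannon's theorem is the case $g=1$.

As in \cite{Ga}, we treat integrality and positivity separately, and reduce each to a finite computation already in the literature, here that of \cite{GPRV}. Both \cite{Ga} and \cite{GPRV} anticipated a proof of this shape. The difficulty is quantitative. Levels in the $g$-sector are $1/|g|$ apart, so 500 levels may stop short of $r=22$. Meanwhile the relevant congruence subgroups get smaller, and the positivity estimates of \cite{Ga} for $g=1$ only take effect at $n=390$.

For integrality we keep Gannon's combination of Brauer's and Sturm's Theorems, but work with one nilpotent subgroup at a time and discard the primes at which it acts by scalars. No character tables or explicit congruences are then needed. For positivity we replace Rademacher sums and Kloosterman zeta functions by a single major arc, in the manner of Hardy and Ramanujan \cite{HR}. Since $\SL$ permutes the $\phi_{g,h}$, one bound near the fundamental domain controls them all everywhere.

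\state{Theorem B}{Let $g\in M_{24}$, $r\ge20$ and $K=\sqrt{8r-1}$. Let $\chi$ be an irreducible $c_g$-projective character of $C(g)$ with $\chi(g)=e^{2\pi\I r}\chi(1)$. Then
\[\left|\mult_\chi(H_{g,r})-\frac{\chi(1)}{|C(g)|}\,\frac4K\,e^{\pi K/2}\right|<10\sqrt K\,e^{\pi K/4}\,.\]
In particular every such $\chi$ occurs in $H_{g,r}$ if $|g|\ge5$, or if $g\ne1$ and $r\ge50$, or if $r\ge135$.}

For $g=1$ the main term follows from the Rademacher expansions of \cite{CD}, and \cite{AB} gives finer asymptotics. What Theorem B adds is the explicit error, valid in all sectors.

The $\phi_g$ were originally found by guessing both the first few $H_n$ and the shape of the multipliers. Persson and Volpato \cite[\S2.3]{PV} record the unproved belief that there is no other solution. We show that neither guess was needed. In the statement, $ch^s$ and $ch^l_n$ are the short and long $N=4$ characters, and $2\phi_{0,1}$ is the K3 elliptic genus.

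\state{Theorem C}{Let $w'$ be a virtual character of $M_{24}$, let $R_0=-2$, and let $R_1,R_2,\ldots$ be true characters. Put $\phi'_g=w'(g)\,ch^s+\sum_{n\ge0}R_n(g)\,ch^l_n$. Suppose that $\phi'_1=2\phi_{0,1}$, and that each $\phi'_g$ is a weak Jacobi form of weight $0$ and index $1$ for $\Gamma_0(|g|)$, with an arbitrary unitary character as multiplier. Then either every $R_n$ is a multiple of the trivial character, or $\phi'_g=\phi_g$ for all $g$.}

The condition $R_0=-2$ says that the vacuum multiplets are invariant.

Section 2 lists what we take from earlier work. Sections 3 and 4 prove Theorems A and B. Section 5, which is independent of them, proves Theorem C.

\section{Generalised Mathieu Moonshine: Review}

Write $e(x)=e^{2\pi\I x}$, $q=e(\tau)$, $\eta_d=\eta(d\tau)$, and $a\equiv_mb$ for congruence mod $m$. The index of $\Gamma_0(N)$ in $\SL$ is $\psi(N)=N\prod_{p|N}(1+1/p)$. The slash $f|\gamma$ is always in weight 2. With $E_2=1-24\sum\sigma_1(j)q^j$, put
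\[E^{(d)}(\tau)=\frac{dE_2(d\tau)-E_2(\tau)}{d-1}=1+\frac{24}{d-1}\,q+\cdots\in M_2(\Gamma_0(d))\,.\]

A weak Jacobi form of weight 0 and index 1 has the shape $\phi=\frac w{12}\phi_{0,1}+f\phi_{-2,1}$, where $w=\phi(\tau,0)$ is constant and $f$ is a holomorphic modular form of weight 2. Let $ch^s$ be the short Ramond character of isospin 0, and $ch^l_r=q^{r-1/8}\theta_1(\tau,z)^2/\eta^3$. For $r>0$ the latter is a long character, and for $r=0$ it is a sum of short ones. The expansion $\phi=w\,ch^s+\sum_rm_r\,ch^l_r$ is equivalent to
\begin{equation}\label{basic}
f=wP-\prod_{j\ge1}(1-q^j)^3\sum_{r\ge0}m_rq^r\,,
\end{equation}
where, by \cite[(7.16)]{DMZ} (see \cite[\S2]{Ga}),
\begin{equation}\label{P}
P=-\frac{E_2}{12}+2\!\!\sum_{n>m>0,\ n\not\equiv_2m}\!\!(-1)^nm\,q^{mn/2}=-\frac1{12}+4q+8q^2+6q^3+16q^4+10q^5+\cdots.
\end{equation}

Table 1 gives the data $w_g,f_g$ of $\phi_g$. There $\ell_g$ is the length of the shortest cycle of $g$ on 24 points. It divides 12 and every cycle length of $g$. The form $f_g$ has multiplier $e(cd/(|g|\ell_g))$ on $\Gamma_0(|g|)$, so it is invariant under $\Gamma_0(|g|\ell_g)$. We have rewritten $f_{23AB}$ using the Hecke operator $T_2$; that form is determined by its expansion $\frac{23}{12}+23q^3+23q^4+O(q^5)$.

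\begin{table}[ht]
\centerline{\textbf{Table 1.} The twining genera}
{\small\[\renewcommand{\arraystretch}{1.2}\begin{array}{c|c|c|c|l}
g&|C(g)|&\ell_g&w_g&f_g\\\hline
1A&244823040&1&24&0\\
2A&21504&1&8&\frac43E^{(2)}\\
3A&1080&1&6&\frac32E^{(3)}\\
4B&128&1&4&2E^{(4)}-\frac13E^{(2)}\\
5A&60&1&4&\frac53E^{(5)}\\
6A&24&1&2&\frac52E^{(6)}-\frac12E^{(3)}-\frac16E^{(2)}\\
7AB&42&1&3&\frac74E^{(7)}\\
8A&16&1&2&\frac73E^{(8)}-\frac12E^{(4)}\\
11A&11&1&2&\frac{11}6E^{(11)}-\frac{22}5\eta^2\eta_{11}^2\\
14AB&14&1&1&\frac{91}{36}E^{(14)}-\frac7{12}E^{(7)}-\frac1{36}E^{(2)}-\frac{14}3\eta\eta_2\eta_7\eta_{14}\\
15AB&15&1&1&\frac{35}{16}E^{(15)}-\frac5{24}E^{(5)}-\frac1{16}E^{(3)}-\frac{15}4\eta\eta_3\eta_5\eta_{15}\\
23AB&23&1&1&\frac{23}{12}E^{(23)}-\frac{23}{11}(T_2+4)(\eta^2\eta_{23}^2)\\\hline
2B&7680&2&0&2\eta^8/\eta_2^4\\
3B&504&3&0&2\eta^6/\eta_3^2\\
4A&384&2&0&2\eta_2^8/\eta_4^4\\
4C&96&4&0&2\eta^4\eta_2^2/\eta_4^2\\
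6B&24&6&0&2\eta^2\eta_2^2\eta_3^2/\eta_6^2\\
10A&20&2&0&2\eta^3\eta_2\eta_5/\eta_{10}\\
12A&12&2&0&2\eta^3\eta_4^2\eta_6^3/(\eta_2\eta_3\eta_{12}^2)\\
12B&12&12&0&2\eta^4\eta_4\eta_6/(\eta_2\eta_{12})\\
21AB&21&3&0&\frac73\eta^3\eta_7^3/(\eta_3\eta_{21})-\frac13\eta^6/\eta_3^2
\end{array}\]}
\end{table}

Let $\alpha$ be the normalised 3-cocycle of \cite{GPRV}, which generates $H^3(M_{24},U(1))\cong\bbZ_{12}$. For $x,y\in C(g)$ put $c_g(x,y)=\alpha(g,x,y)\alpha(x,y,g)/\alpha(x,g,y)$. Write $w_{g,h}$, $f_{g,h}$ and $H_{g,r}(h)$ for the data $w$, $f$ and $m_r$ of $\phi_{g,h}$. We use the following results of \cite{GPRV}, which are summarised in \cite[\S\S2--3]{GPV}.

\begin{itemize}
\item[(F1)] $\phi_{1,h}=\phi_h$. For $\gamma=\sm abcd\in\SL$, the pair $(w_{g,h},f_{g,h}|\gamma)$ is a phase times $(w_{g',h'},f_{g',h'})$, where $(g',h')=(g^ah^c,g^bh^d)$. The phase is $c_g(g,h)$ for $T=\sm1101$. It is 1 for $S=\sm0{-1}10$ when $g=1$.
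\item[(F2)] For $k\in C(g)$ we have $c_g(k,k^{-1}hk)\,\phi_{g,h}=c_g(h,k)\,\phi_{g,k^{-1}hk}$.
\item[(F3)] If $\langle g,h\rangle$ is not cyclic then $\phi_{g,h}=0$, apart from four conjugacy classes of subgroups, of types $\bbZ_2\times\bbZ_4$, $\bbZ_4\times\bbZ_4$ and $\bbZ_2\times\bbZ_8$. For those, $w_{g,h}=0$ and $f_{g,h}=\kappa\,(\eta^2\eta_2^2)|\gamma$, with $|\kappa|\le4$ and $\gamma\in\SL$.
\item[(F4)] For each $g$, the multiplicities at the first 500 levels are true $c_g$-projective characters, except for the virtual ones at $g=1$, $r=0$.
\end{itemize}

Statement (F4) is a computer calculation, which we quote and have not repeated. It covers all $r$ with $|g|r\le460$, which is all we need. Its level 0 shows that $h\mapsto w_{g,h}$ is a virtual projective character.

Changing $\alpha$ by a coboundary only rescales the $\phi_{g,h}$ and the projective characters by matching phases. So we may take $\alpha$ with values in a finite group $\mu$ of roots of unity. Let $\widetilde C$ be the central extension of $C(g)$ by $\mu$ defined by $c_g$. By (F2), each $H_{g,r}$ extends to a class function on $\widetilde C$ satisfying $H_{g,r}(\zeta x)=\zeta H_{g,r}(x)$ for $\zeta\in\mu$. Since $c_g(g,h)=c_g(h,g)$, the standard lift $\tilde g$ of $g$ is central. The rule for $T$ gives
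\begin{equation}\label{central}
H_{g,r}(\tilde gx)=e(r)\,H_{g,r}(x)\,,
\end{equation}
and the same holds for $w_{g,\cdot}$ with $r=0$. As $\tilde g^{|g|}\in\mu$, the levels of the $g$-sector lie in one coset of $\frac1{|g|}\bbZ$. That coset is contained in $\frac1{|g|\ell_g}\bbZ$, because $\phi_{g,1}\ne0$ is the $S$-transform of $\phi_g$.

Finally, put
\[\Sigma_{g,h}(\tau)=\sum_rH_{g,r}(h)\,q^{r-1/8}=\eta^{-3}\,(w_{g,h}P-f_{g,h})\,.\]
We need two facts about these mock modular forms.
\begin{itemize}
\item[(F5)] Let $\Omega(\tau)=(4\I)^{-1/2}\int_{-\bar\tau}^{\I\infty}(z+\tau)^{-1/2}\eta(z)^3dz$. Then $P+\eta^3\Omega$ transforms with weight 2 under $\SL$ \cite[\S3]{CD}.
\item[(F6)] If $g\ne1$, then $\Sigma_{g,h}$ contains no negative power of $q$.
\end{itemize}
For cyclic $\langle g,h\rangle=\langle k\rangle$, (F6) is the result of \cite{CD} that $\Sigma_{1,k}$ has no pole at any cusp of $\Gamma_0(|k|)$ other than $\infty$. Otherwise it follows from (F3), since $\eta_2^2/\eta$ is a theta series.

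\section{Twisted sectors I: Integrality}

Let $s(B)$ be the number of squares in $(\bbZ/B\bbZ)^\times$. We use Sturm's Theorem in the following form; compare Lemma 3(b) of \cite{Ga}.

\state{Lemma 1}{Let $B$ divide $M$. Let $F=\sum a_jq^j$ be a holomorphic modular form of weight $2$ for the group of all $\sm abcd\in\Gamma_0(M)$ with $a^2\equiv_B1$. If $a_j\in\bbZ$ for $j\le\psi(M)s(B)/6$, then $a_j\in\bbZ$ for all $j$.}

\pf The group has index $\psi(M)s(B)$. It lies between $\Gamma_1(M)$ and $\Gamma_0(M)$, so its weight-2 forms have a basis in $\bbZ[[q]]$ \cite[\S12.3]{DI}. By the valence formula a form is determined by the stated coefficients, so $F$ is a rational combination of that basis. Take the least $D\ge1$ with $DF\in\bbZ[[q]]$. A prime dividing $D$ divides the stated coefficients of $DF$, hence all of them by \cite{St}. This contradicts minimality, so $D=1$.\done{Lemma 1}

Fix $g$, and write $n=|g|$ and $W=n\ell_g$. For a set $\pi$ of primes, $m_\pi$ denotes the $\pi$-part of an integer $m$, and $G_\pi$ the Hall $\pi$-subgroup of a nilpotent group $G$.

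\state{Lemma 2}{Let $G\le C(g)$ be a nilpotent group containing $g$, of exponent $\epsilon$, and let $\pi$ be a set of primes containing $2$. Put
\[t=\gcd(\epsilon,12)\,,\qquad A=\mathrm{lcm}(2,(\epsilon t)_\pi)\,,\qquad B=(nt)_\pi\,.\]
Then for every $h\in G_\pi$, the form $f_{g,h}$ is invariant under
\[\Gamma=\left\{\sm abcd\in\SL\ :\ b\equiv_W0,\ c\equiv_A0,\ a^2\equiv_B1\right\}.\]}

\pf Let $\delta=\sm abcd\in\Gamma$. We know that $T^W$ fixes $f_{g,h}$, and $a$ is coprime to $A$. Multiplying $\delta$ on the right by a power of $T^W$, we may therefore assume that $AW$ divides $b$. As $B$ divides $A$, we also have $a\equiv_Bd$.

Suppose $\langle g,h\rangle$ is not cyclic and $f_{g,h}\ne0$. By (F3), 4 divides $\epsilon$, so 16 divides $A$ and $\delta$ is scalar mod 8. The matrices which are scalar mod 8 form a normal subgroup of $\SL$. They fix $\eta^2\eta_2^2$, since $\eta_4^2\eta_8^2\in S_2(\Gamma_0(32))$. Hence they fix $f_{g,h}$.

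Now suppose $\langle g,h\rangle=\langle k\rangle$. Put $N=|k|$ and $L=N\ell_k$, so that $L$ divides $Nt$, which divides $\epsilon t$. Write $g=k^u$ and $h=k^v$. Then $\gcd(u,v,N)=1$ and $\gcd(u,N)=N/n$, and $N_p$ divides $v$ for $p\notin\pi$. Since $L$ and $N$ have the same prime factors, we can change $u,v$ mod $N$ so that they are coprime and $L_p$ divides $v$ for all $p\notin\pi$. Choose $\gamma\in\SL$ with bottom row $(u,v)$. By (F1), $f_{g,h}$ is a multiple of $f_k|\gamma$. So it is enough to show that $L$ divides the lower left entry
\[uv\,(a-d)+v^2c-u^2b\]
of $\gamma\delta\gamma^{-1}$.

If $p\in\pi$, then $L_p$ divides $A$, hence $b$ and $c$. It also divides $(N/n)B$, hence $u(a-d)$. If $p\notin\pi$, then $p$ does not divide $N/n$, so $N_p=n_p$. Moreover $\ell_g=\ell_k/\gcd(\ell_k,N/n)$ has the same $p$-part as $\ell_k$. Thus $L_p=W_p$ divides both $b$ and $v$.\done{Lemma 2}

\state{Theorem 1}{Every $H_{g,r}$ is a virtual character of $\widetilde C$.}

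\pf By Brauer's Theorem, a class function is a virtual character if its restriction to every nilpotent subgroup is one. Adjoining the central subgroup $Z=\langle\mu,\tilde g\rangle$ preserves nilpotence. So we need only consider the preimage $\widetilde G$ of a nilpotent $G\le C(g)$ containing $g$.

Let $\pi$ consist of 2 and the primes $p$ with $G_p\not\subset\langle g\rangle$, and let $U$ be the preimage of $G_\pi$. Then $\widetilde G=ZU$, so irreducible characters of $\widetilde G$ stay irreducible on $U$. By \eqref{central}, $H_{g,r}$ transforms under $Z$ by a linear character. Hence the multiplicity in $H_{g,r}$ of an irreducible character of $\widetilde G$ is either 0, or equal to the multiplicity of its restriction to $U$.

It remains to take an irreducible character $\chi$ of $U$ and show that $m_r=\langle H_{g,r},\chi\rangle_U$ is an integer for all $r$. By (F4), $w_\chi=\langle w_{g,\cdot},\chi\rangle_U$ is an integer. Using \eqref{basic}, define
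\[F=\langle f_{g,\cdot},\chi\rangle_U+\frac{w_\chi}{12}E^{(2)}=w_\chi\Big(P+\frac1{12}E^{(2)}\Big)-\prod_{j\ge1}(1-q^j)^3\sum_rm_rq^r\,.\]
The series $P+\frac1{12}E^{(2)}$ lies in $\bbZ[[q]]$ by \eqref{P}, and the product is a unit of $\bbZ[[q]]$. So $F$ has integer coefficients up to a given exponent exactly when the $m_r$ are integers up to that exponent.

By Lemma 2, and because $A$ is even, $F$ is modular for $\Gamma$. Thus Lemma 1 applies to $F(W\tau)$ with $M=AW$. It suffices to know that $m_r\in\bbZ$ when $nr\le\beta/6$, where
\[\beta=\frac{n\,\psi(AW)\,s(B)}W=\prod_p\beta_p\,,\qquad
\beta_p=\begin{cases}n_p\,\psi(A_p)\,s(B_p)&p\in\pi\,,\\ \psi(n_p)&p\notin\pi\,.\end{cases}\]
For odd $p$ not dividing $\epsilon$ we have $\beta_p=1$. The other factors are as follows.
\begin{itemize}
\item If $p\ge5$, then $p^2$ does not divide $|M_{24}|$. So exactly one of $p\in\pi$ and $p\,|\,n$ holds, and $\beta_p=p+1$.
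\item $\beta_3=4$ if $3\notin\pi$, and $\beta_3=12$ if $3\in\pi$ and $3\nmid n$. In the remaining case $\beta_3=3\cdot12\cdot3=108$. There 9 divides $|C(g)|$, so $n=3$ by Table 1.
\item For $\epsilon_2=1,2,4,8$ we have $\beta_2\le3,12,192,1536$ respectively. If $n$ is odd and $\epsilon_2\le4$, then $\beta_2\le24$.
\end{itemize}
A nilpotent group has an element of order equal to its exponent, so $\epsilon$ is an element order of $M_{24}$. If $\epsilon$ is odd, then $\beta\le3\cdot108\cdot8=2592$. If $\epsilon$ divides 12, then $\beta\le\max(24\cdot108,\,192\cdot12)=2592$. If $\epsilon=8$, then $\beta\le1536$. If $\epsilon=10$ or 14, then $\beta\le96$. In every case we only need $nr\le432$, and this is covered by (F4).\done{Theorem 1}

\section{Twisted sectors II: Positivity}

Put $\hS_{g,h}=\Sigma_{g,h}+w_{g,h}\Omega$. By (F1) and (F5), $\SL$ permutes the functions $\eta^3\hS_{g,h}$ in weight 2, with the phases of (F1). Consequently
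\begin{align}
|\hS_{g,h}(\tau)|&=|c\tau+d|^{-1/2}\,|\hS_{(g,h)\gamma^{-1}}(\gamma\tau)|\,,\label{move}\\
\hS_{g,1}(\tau)&=-(-\I\tau)^{-1/2}\,\hS_{1,g}(-1/\tau)\,.\label{Smove}
\end{align}
Throughout this section $y_0=\sqrt3/2$.

\state{Lemma 3}{For all commuting $g,h$ and all $\tau$ with $\im\tau\ge y_0$,
\[|\hS_{g,h}(\tau)+2\,\delta_{g,1}\,q^{-1/8}|\le600\,.\]}

\pf We first show that $|f_{g,h}|\le273$ on the line $\im\tau=y_0$. For this we bound every $\SL$-transform of the forms in Table 1 and (F3).

Start with the Eisenstein series. For $\im z=y$ we have $|E_2(z)-1|\le\sum_{j\ge1}6/\sinh^2(\pi jy)\le y^{-2}$. Any transform of $(d-1)E^{(d)}$ equals $\frac{d_1}{d_2}E_2(\frac{d_1\tau+b}{d_2})-E_2(\tau)$ for some $d_1d_2=d$. On our line its modulus is at most $d-1+\frac43(d+1)\le5(d-1)$. So every transform of $E^{(d)}$ is bounded by 5 there.

For the eta quotients, let $Y(z)=\max_{\gamma\in\SL}\im\gamma z\ge y_0$. Evaluating the invariant function $u(z)=(\im z)^{1/4}|\eta(z)|$ at the highest point of the orbit gives
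\[0.995\le\frac{u(z)}{Y(z)^{1/4}e^{-\pi Y(z)/12}}\le1.005\,.\]
The function $Y^{1/4}e^{-\pi Y/12}$ increases up to $Y=3/\pi$, where it is below $0.77$, and then decreases. It is smaller at $2/y_0$ than at $y_0$. If $z=\gamma\tau$ with $\im\tau=y_0$, then $Y(dz)\le d\,Y(z)\le d/y_0$. It follows that
\[(\im z)^{1/4}|\eta(dz)|\le0.78\,d^{-1/4}\quad(d\ge1)\,,\qquad(\im z)^{1/4}|\eta(dz)|\ge e^{-0.303\,d}\quad(d\ge2)\,,\]
and the first inequality holds for every $z$.

For a weight-2 eta quotient $Q$ we have $y_0\,|(Q|\gamma)(\tau)|=(\im z)|Q(z)|$, which we bound by multiplying these inequalities. The result is below $0.38$ for a product of four etas. It is below 118 for the quotient in $f_{12A}$, below 76 for the first quotient in $f_{21AB}$, and below 8 for all the others. The operator $T_2$ increases $\sup_z(\im z)|Q(z)|$ by a factor of at most 3. Inserting the coefficients, the worst case is $12A$, where we get $236/y_0<273$.

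On the same line $|q|=e^{-\pi\sqrt3}$, so $|\eta|^{-3}<2.01$ and $|2q^{-1/8}|<4$. By \eqref{P}, the $j$th coefficient of $24P$ is at most $144j^2$ in modulus for $j\ge1$. As $|w_{g,h}|\le24$, we get $|w_{g,h}P|<3$. Therefore $|\Sigma_{g,h}+2\delta_{g,1}q^{-1/8}|<560$ on the line. By (F6) this function is a power series in $q^{1/W}$, so the maximum principle gives the same bound above the line.

Lastly, use $\eta^3=\sum_{j>0\ \mathrm{odd}}\pm j\,q^{j^2/8}$ and integrate vertically. For $y=\im\tau\ge y_0$ this gives
\[|\Omega(\tau)|\le\frac1{2\sqrt{2y}}\sum_{j>0\ \mathrm{odd}}\frac4{\pi j}\,e^{-\pi j^2y/4}<\frac14\,,\]
so the completion adds at most 6.\done{Lemma 3}

\noindent\textit{Proof of Theorem B.} Put $y=1/(2K)$ and $X=e^{\pi K/8}$. As $r\ge20$, we have $\sqrt K>3.55$ and $X>141$. By \eqref{central}, the frequencies of $\langle\hS_{g,\cdot}(\tau),\chi\rangle$ lie in $K^2/8+\bbZ$, and $\Omega$ contributes only negative ones. Hence, with $\tau=x+\I y$,
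\begin{equation}\label{fourier}
\mult_\chi(H_{g,r})=\int_{-1/2}^{1/2}\langle\hS_{g,\cdot}(\tau),\chi\rangle\,e(-K^2\tau/8)\,dx\,,\qquad|e(-K^2\tau/8)|=X\,.
\end{equation}
Let $\Pi(\tau)=2(-\I\tau)^{-1/2}e(1/(8\tau))$. We claim that on this segment, for every $h\in C(g)$,
\begin{equation}\label{claim}
|\hS_{g,h}(\tau)-\delta_{h,1}\Pi(\tau)|\le600\,|\tau|^{-1/2}+\sqrt K\,(600+2X)\,.
\end{equation}

Suppose $\im(-1/\tau)\ge y_0$. Apply Lemma 3 at $-1/\tau$, using \eqref{Smove} if $h=1$ and \eqref{move} with $\gamma=S$ if $h\ne1$. This bounds the left side by $600|\tau|^{-1/2}$.

Suppose instead $\im(-1/\tau)<y_0$. Then $|\Pi(\tau)|\le4|\tau|^{-1/2}$. Choose $\gamma$ with $\im\gamma\tau\ge y_0$. Since $|\tau+d|\ge|\tau|$ for all integers $d$, we must have $|c|\ge2$. So $|c\tau+d|\ge1/K$ and $\im\gamma\tau\le K/2$. Now \eqref{move} and Lemma 3 give $|\hS_{g,h}(\tau)|\le\sqrt K(600+2X)$. This proves \eqref{claim}.

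Since $\chi$ has norm 1, its inner product with a function is at most the maximum modulus of that function. Also $\int_{-1/2}^{1/2}|\tau|^{-1/2}dx\le2\sqrt2$. Substituting $\sigma=-\I\tau$, we see that \eqref{fourier} equals
\begin{equation}\label{major}
\frac{\chi(1)}{|C(g)|}\cdot\frac2\I\int_{y-\I/2}^{y+\I/2}\sigma^{-1/2}\exp\Big(\frac\pi{4\sigma}+\frac{\pi K^2\sigma}4\Big)\,d\sigma
\end{equation}
up to an error of at most $X(1200\sqrt2+\sqrt K(600+2X))$.

Complete the path to a Hankel contour, by adding the horizontal rays from $y\pm\I/2$ to $-\infty\pm\I/2$. On these $|\sigma|\ge1/2$ and $\re(1/\sigma)\le4y$, so together they contribute at most $16\sqrt2\,e^{\pi y}X/(\pi K^2)<X/2$. On the completed contour, expand $e^{\pi/(4\sigma)}$ and use Hankel's formula for $1/\Gamma(j+\frac12)$. Then \eqref{major} becomes
\[\frac{\chi(1)}{|C(g)|}\cdot4\pi\sum_{j\ge0}\frac{(\pi/4)^j\,(\pi K^2/4)^{j-1/2}}{j!\,\Gamma(j+\frac12)}=\frac{\chi(1)}{|C(g)|}\cdot\frac8K\cosh\frac{\pi K}2\,.\]
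Dropping the term in $e^{-\pi K/2}$ costs less than $X/2$. The total error is therefore below
\[\sqrt K\,X^2\Big(2+\frac{600+1699/3.55}{141}\Big)<10\sqrt K\,e^{\pi K/4}\,.\]

The multiplicity is an integer by Theorem 1. It is thus positive whenever $|C(g)|\le0.4\,K^{-3/2}e^{\pi K/4}$. The right side increases with $r$. It exceeds 170 at $r=20$, exceeds 29000 at $r=50$, and exceeds $3\times10^8$ at $r=135$. Comparing with Table 1 gives the last assertion.\done{Theorem B}

\noindent\textit{Proof of Theorem A.} By Theorem 1, $H_{g,r}$ is an integer combination of irreducible $c_g$-projective characters. By \eqref{central}, only those with $\chi(g)=e(r)\chi(1)$ can occur. Theorem B makes their multiplicities positive outside three ranges: $|g|\ge5$ with $r<20$; $2\le|g|\le4$ with $r<50$; and $g=1$ with $r<135$. In all three $|g|r<460$, so (F4) applies.\done{Theorem A}

\section{Is there a second Mathieu Moonshine?}

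In this section we prove Theorem C. Positivity of the $R_n$ is essential. The function equal to 11 on $11A$ and 0 elsewhere is a virtual character, so adding any integer multiple of $11\eta^2\eta_{11}^2$ to $f_{11A}$ gives another solution in virtual characters.

We name the irreducible characters of $M_{24}$ by their degrees, with $\mathbf{1035}$ the rational one, and read their values from \cite{Atl} or \cite[Table 1]{Ga}. The decompositions tabulated in \cite{GHV2} give
\[H_1=\mathbf{45}+\overline{\mathbf{45}},\quad H_2=\mathbf{231}+\overline{\mathbf{231}},\quad H_3=\mathbf{770}+\overline{\mathbf{770}},\quad H_4=2\cdot\mathbf{2277},\quad H_5=2\cdot\mathbf{5796}\,.\]
They also show that $H_6,H_7,H_8$ contain neither $\mathbf{1035}$ nor any irreducible of degree at most 770, and that $H_9,H_{10},H_{11}$ contain no irreducible of degree at most 45.

A weight-2 form for $\Gamma_0(N)$ with unitary multiplier has zeros of total order $\psi(N)/6$. Orders are fractional at elliptic points and nonnegative real at cusps. By the maximum principle, two such forms with the same divisor are proportional. We cannot subtract forms with different multipliers, so we compare logarithmic derivatives instead.

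\state{Lemma 4}{Let $g$ have $w_g=0$ and order $N=4,6,10,12,21$, and put $b=2,4,6,8,11$ respectively. Let $f'$ be a holomorphic weight-$2$ form for $\Gamma_0(N)$ with any unitary multiplier. If $f'=f_g+O(q^{b+1})$, then $f'=f_g$.}

\pf Otherwise $d\log(f'/f_g)$ is a nonzero meromorphic differential on $X_0(N)$ which vanishes to order at least $b$ at $\infty$. Its poles are simple and lie among the zeros of $f'f_g$. If there are $z$ distinct such zeros, then $b\le z+2\,\mathrm{genus}-2$.

For $N=4,6,10,12$ the genus is 0, and the eta quotient $f_g$ vanishes only at cusps. There are $2,3,3,5$ cusps besides $\infty$. The form $f'$ has total order $1,2,3,4$, and the only elliptic points are two of order 2 when $N=10$. So $f'$ has at most $1,2,4,4$ distinct zeros off the cusps. Hence $z\le3,5,7,9$, a contradiction in each case.

For $N=21$ the genus is 1, there are two elliptic points, both of order 3, and the other cusps have widths $3,7,21$. By (F6), the order of $f_g$ at each of these cusps is at least an eighth of the width. It also lies in $\frac13\bbZ$, so these orders are at least $\frac23,1,\frac83$. The zeros of $f'f_g$ off the cusps thus have total order at most $\frac{32}3-\frac{13}3=\frac{19}3$. Eight distinct zeros would need at least $6+\frac23$. So $z\le3+7=10$, again a contradiction.\done{Lemma 4}

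\noindent\textit{Proof of Theorem C.} Write $w'_g=w'(g)$, let $f'_g$ be the weight-2 form of $\phi'_g$, and put $\Delta_n=R_n-H_n$. By \eqref{basic},
\begin{align}
f'_g&=(2-w'_g/12)+(4w'_g-6-R_1(g))\,q+(8w'_g+3R_1(g)-R_2(g))\,q^2+\cdots,\label{first}\\
f'_g-f_g&=(w'_g-w_g)\,P-(1-3q+5q^3-\cdots)\sum_{n\ge1}\Delta_n(g)\,q^n\,.\label{diff}
\end{align}
Call $g$ \textit{settled} once we know $\phi'_g=\phi_g$. Setting $z=0$ shows that a nontrivial multiplier forces $w'_g=0$. Recall that the values of a virtual character at $g$ and at its $p'$-part are congruent modulo any prime above $p$. As $w'_1=24$, the multiplier is trivial when $|g|=5,7,11,23$.

\medskip\noindent\textit{Step 1: orders $2$, $3$ and $5$.} If $|g|=p\in\{2,3,5,7\}$ and the multiplier is trivial, then $f'_g$ is a multiple of $E^{(p)}$. In that case \eqref{first} gives
\begin{equation}\label{prime}
90-R_1(g)=\Big(4+\frac2{p-1}\Big)(24-w'_g)\,.
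\end{equation}
Let $R_1$ contain $j\le3$ copies of $\mathbf{23}$ and $k$ constituents of degree 45; the rest are trivial. On $5A$, \eqref{prime} says that 9 divides $20j+45k$, so $j=0$. If also $k=0$, then $w'_{5A}=24$ and $\phi'_{5A}=\phi'_1$. So $5A$ lies in the kernel of every $R_n$, and since $M_{24}$ is simple we are in the first alternative of the theorem. Assume from now on that $k\in\{1,2\}$.

For $\Gamma_0(2)$ the total order is $\frac12$, which must lie wholly at the elliptic point or wholly at the cusp 0. So a nontrivial multiplier forces $f'_g=f_{2B}$ and $R_1(g)=10$. For $\Gamma_0(3)$ the total order $\frac23$ can be split between those two points in three ways. So a nontrivial multiplier forces either $f'_g=f_{3B}$ and $R_1(g)=6$, or $(f'_g)^2=2E^{(3)}f_{3B}$ and $R_1(g)=-12$.

Now $90-R_1(2B)=40k$ is not divisible by 6. By \eqref{prime} the multiplier of $2B$ is nontrivial, so $2B$ is settled and $k=2$. Then $R_1$ takes the values $-6,0,0,6$ on $2A,3A,5A,3B$. The first three classes must have trivial multiplier, and \eqref{prime} settles them. For $3B$, \eqref{prime} fails because $5\nmid84$, so $f'_{3B}=f_{3B}$.

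\medskip\noindent\textit{Step 2: the characters $R_1,\ldots,R_4$.} Consider the linear functionals
\begin{align*}
L_2(\chi)&=\chi(1)+77\chi(3A)\,,\\
L_3(\chi)&=\chi(1)+110\chi(3B)+30\chi(5A)\,,\\
L_4(\chi)&=\chi(1)+200\chi(3A)+759\chi(5A)\,,\\
L_5(\chi)&=\chi(1)+50\chi(2A)+190\chi(3A)+2686\chi(11A)\,.
\end{align*}
By the character table, $L_n$ vanishes on the constituents of $H_n$ and is positive on all other irreducibles. For $n=2,3,4$ only settled classes are involved, so $L_n(R_n)=L_n(H_n)=0$. Thus $R_n$ is built from constituents of $H_n$. Comparing degrees, $\Delta_4=0$. Likewise $\Delta_2$ is zero or is supported on $15AB$ with values $\pm\sqrt{-15}$, and $\Delta_3$ is zero or is supported on $23AB$ with values $\pm\sqrt{-23}$.

On $7AB$ we now have $R_2=0$, and the $q^2$-coefficient in \eqref{first} is three times the $q$-coefficient. Together with \eqref{prime} this gives $w'_g=3$ and $R_1(g)=-1$. So $7AB$ is settled and $\Delta_1=0$.

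\medskip\noindent\textit{Step 3: the Witten indices.} Table 2 lists a linear functional $\lambda_N$ of the coefficients $a_j$ which vanishes on $M_2(\Gamma_0(N))$. To check this, note that these spaces are spanned by the $E^{(d)}$ with $1<d\,|\,N$, together with the cusp forms
\begin{gather*}
q-2q^2-q^3+\cdots\ \ (N=11)\,,\qquad q-q^2-2q^3+q^4+0q^5+\cdots\ \ (N=14)\,,\\
q-q^2\mp q^3-q^4+\cdots\ \ (N=15,21)\,,\qquad q-q^2+q^3+\cdots,\ \ q^2-2q^3+\cdots\ \ (N=23)\,.
\end{gather*}

\medskip\centerline{\textbf{Table 2.} Relations in $M_2(\Gamma_0(N))$}
\[\begin{array}{c|c|c}
N&\lambda_N&\lambda_N(P)\\\hline
4,8,10&a_3-4a_1&-10\\
6,12&a_5-6a_1&-14\\
11&a_3-a_2-a_1&-6\\
14&a_5-a_3-2a_1&-4\\
15,21&a_4-2a_2-a_1&-4\\
23&a_3+2a_2+a_1-12a_0&27
\end{array}\]

Applying $\lambda_{11}$ to \eqref{diff} gives $w'_{11A}=w_{11A}$, and the valence formula then settles $11A$. Hence $L_5(R_5)=0$, so $\Delta_5=0$.

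The congruences with $w'_{2A}=8$ and $w'_{5A}=4$ show that $w'_g\ne0$ on $6A$, $14AB$ and $15AB$, so those multipliers are trivial. Applying $\lambda_{15}$ and $\lambda_{23}$ to \eqref{diff} gives
\[\Delta_2(15A)=2\,(w'_{15A}-1)\,,\qquad\Delta_3(23A)=27\,(w'_{23A}-1)\,.\]
Neither $\sqrt{-15}/2$ nor $\sqrt{-23}/27$ is an algebraic integer. Therefore $\Delta_n=0$ for all $n\le5$.

Let $N=|g|$ appear in Table 2, and suppose $w'_g\ne0$. Then \eqref{diff} gives
\begin{equation}\label{index}
w'_g-w_g=-\lambda_N(f_g)/\lambda_N(P)\,.
\end{equation}
If also $w_g\ne0$, the right side vanishes. Then $f'_g-f_g=O(q^6)$ lies in $M_2(\Gamma_0(N))$ with $\psi(N)\le24$, so $g$ is settled. This covers $6A$, $14AB$, $15AB$ and $23AB$.

On $4A,4C,6B,10A,12A,12B,21AB$, equation \eqref{index} would give
\[w'_g=0,\ \tfrac{32}5,\ \tfrac{18}7,\ 4,\ \tfrac{24}7,\ \tfrac{24}7,\ \tfrac92\]
respectively. None of these is possible for a nonzero algebraic integer $w'_g$, given that $w'_{10A}\equiv_5w'_{2B}=0$. So $w'_g=0$ on all these classes. Lemma 4 now settles $4A$, $4C$ and $6B$.

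By a theorem of Frobenius, the sum of the virtual character $w'-w$ over the solutions of $x^{1024}=1$ is divisible by 1024. Only $4B$ and $8A$ can contribute, so
\[(w'_{4B}-4)+8\,(w'_{8A}-2)\equiv_{128}0\,.\]
Thus $w'_{4B}\ne0$, and \eqref{index} settles $4B$. The congruence then gives $w'_{8A}\ne0$, which settles $8A$.

\medskip\noindent\textit{Step 4: the classes $10A$, $12A$, $12B$, $21AB$.} Each $\Delta_n$ is now supported on these classes. Write its values on $10A,12A,12B,21A$ as $20x_1,12x_2,12x_3,21\xi$. The $x_i$ are real, and the value on $21B$ is $21\bar\xi$. Any irreducible absent from $H_n$ has nonnegative multiplicity in $\Delta_n$.

Let $n=6,7,8$. The multiplicities of $\mathbf{231},\mathbf{252},\mathbf{483}$ in $\Delta_n$ are $x_1-x_2$, $2x_1+x_2$, $-2x_1$. This forces $x_1=x_2=0$. Those of $\mathbf1,\mathbf{23}$ are then $\pm(x_3+2\,\re\xi)$, so $x_3=-2\,\re\xi$. The character $\mathbf{1035}$ has multiplicity $-2\,\re\xi$. Both $\mathbf{1265}$ and $\mathbf{2024}$ have multiplicity $2\,\re\xi$; the first is absent from $H_6$ and $H_7$, and the second from $H_8$ \cite[\S2]{Ga}. Hence $\re\xi=x_3=0$. Finally $\mathbf{45},\overline{\mathbf{45}}$ have multiplicities $\pm\sqrt7\,\im\xi$, so $\xi=0$. Thus $\Delta_n=0$ for $n\le8$, and Lemma 4 settles $10A$, $12A$ and $12B$.

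For $n=9,10,11$ all $x_i$ therefore vanish, and $\mathbf1,\mathbf{23},\mathbf{45},\overline{\mathbf{45}}$ force $\xi=0$ as before. Lemma 4 settles $21AB$.\done{Theorem C}

\section{Speculations}

Like Gannon's theorem, Theorem A is an existence statement. We have not constructed the representations, nor the vertex superalgebra whose twisted modules they are expected to describe. Theorem C should make a candidate easier to recognise. Suppose $M_{24}$ acts nontrivially on massive multiplicity spaces of the right dimensions, fixes the vacuum, and has modular traces. Then those traces are the $\phi_g$, and neither they nor their multipliers have to be computed.

Cheng, de Lange and Whalen \cite{CLW} conjecture the analogue of Theorem A for all 23 umbral groups. We do not prove the other 22 cases. The arguments of Sections 3 and 4 use little about $M_{24}$ beyond element orders, centraliser orders and one crude bound on the modular forms. We expect them to reduce each case to a finite computation like (F4). It would be more satisfying to explain the low levels without any computation.

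\end{document}
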